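\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\GL{\operatorname{GL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\tp{^{\mathsf T}}
\newcommand\nn{\mathfrak n}

\title{On the isometry of systems of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the isometry of two tuples of quadratic or bilinear forms over a
finite field of characteristic $2$ can be decided, and an isometry found, in
deterministic polynomial time. This settles the remaining case of the
isomorphism problem with one secret for quadratic polynomials. The best earlier
bound for $m$ quadratic forms in $n$ variables over $\F_2$ was
$2^{O((m+n)^{1.5})}$. The result holds for forms on any finite abelian
$2$-group, in particular over $\Z/2^k\Z$. We also compute the isometry group
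and, over every finite field, a canonical form, the latter in Las Vegas
polynomial time.
\end{abstract}

\section*{Introduction}

Simultaneous similarity of two tuples of matrices over a finite field can be
tested in polynomial time by means of the structure theory of finite algebras
\cite{CIK}. In this paper we investigate the corresponding question for forms.
Given two tuples of $m$ quadratic or bilinear forms in $n$ variables, one asks
for an invertible linear substitution which carries one tuple into the other.
For quadratic forms this is Patarin's problem of the isomorphism of polynomials
with one secret \cite{Pa}. We allow every characteristic, but our concern is
mainly with characteristic $2$.

It turns out that in characteristic $2$ the question can be answered in
deterministic polynomial time, without any assumption of non-degeneracy. The
vector space may even be replaced by a finite abelian $2$-group with operators.
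Over a finite field of any characteristic one obtains, moreover, a canonical
form (see section~\ref{s7}).

The first two sections give two known algorithms in the shape in which we need
them. In the last section we determine the group of all isometries of a system
of forms.

For fields of odd characteristic the problem was solved by Ivanyos and Qiao
\cite{IQ}, after Brooksbank and Wilson \cite{BW} had computed isometry groups
and Berthomieu, Faug\`ere and Perret \cite{BFP} had treated tuples satisfying
a regularity condition. Grochow, Qiao, Stange and Sun \cite{GQSS} extended the
solution to finite local principal ideal rings of odd characteristic. In
characteristic $2$ only exponential bounds seem to have been known. Grochow,
Ivanyos, Qiao and Sun \cite[Theorem~1.3]{GIQS} obtain $2^{O((m+n)^{1.5})}$ for
quadratic forms over $\F_2$, and Sun \cite{Su} obtains
$2^{O(kn^{7/4}\log(kn))}m^{O(1)}$ for alternating forms over $\Z/2^k\Z$.
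Canonical forms of tuples under similarity are due to Qiao and Sun \cite{QS}.

Our method comes from Springer's classification of symplectic transformations
\cite{Sp}. He replaces the given data by one Hermitian form over a ring,
derives from it classical forms over the residue field, and shows that their
isometries can be lifted. His lifting, like that of \cite{IQ}, divides by $2$.
When $2$ is not invertible, the forms over the residue field no longer
determine the form over the ring. We show that, if they are suitably defined,
their isometries \emph{onto themselves} can still be lifted
(sections~\ref{s4} and~\ref{s6}). What remains is then an orbit problem for a
$2$-group. Such orbit problems are also used in \cite{GIQS}, where one is
solved for each of exponentially many cosets of a normal $2$-subgroup. The
lifting theorem makes a single one sufficient.

\section{Cyclic modules over a finite ring.}\label{s1}

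Let $p$ be a given prime. Unless the contrary is said, abelian groups, rings
and modules have order a power of $p$. Rings have a unit element and modules
are right modules. An abelian group is given as a direct sum of cyclic groups,
and an additive or biadditive map by its values on the generators.

We say that something \emph{can be computed} if a deterministic algorithm
produces it in time polynomial in the length $L$ of the input, where the
algorithm may ask for the factors, in a fixed order, of polynomials over finite
fields of characteristic $p$. By \cite{Be} this gives a deterministic algorithm
with time polynomial in $L$ and $p$, and a Las Vegas algorithm with expected
time polynomial in $L$. Kernels, images, quotients and solutions of linear
equations can be computed \cite{KB}. A subgroup of a given abelian group will
always be recorded by its Hermite normal form. Whatever is computed from it
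therefore depends only on the subgroup itself.

Let $A$ be a ring with radical $J$. A bar denotes reduction modulo $J$. Since
$pA\subset J$, R\'onyai's algorithms \cite{Ro} for the algebra $A/pA$ compute
$J$ and an isomorphism of $\bar A$ with a product of matrix rings $M_n(K)$ over
finite fields.

Let $M$ be an $A$-module. Using the matrix units, write $M/MJ$ as a direct sum
of modules of $m\times n$ matrices over $K$, one for each factor of $\bar A$.
By Nakayama's lemma an element generates $M$ precisely when each of its
matrices has rank $m$. So we can decide whether $M$ is cyclic and, if it is,
find a generator.

Every right ideal $I$ contains an idempotent $e$ with $\bar e\bar A=\bar I$. To
compute one, take $a\in I$ such that $\bar a$ is an idempotent generator of
$\bar I$, and repeat the substitution $a\mapsto3a^2-2a^3$. Each step takes
$a^2-a$ from $J^i$ into $J^{2i}$.

Now let $z$ and $z'$ be two generators of $M$. Take for $I$ the annihilator of
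$z$, put $f=1-e$, and solve $z'=za$. As $z\in z'A$, we have $aA+I=A$, whence
$\bar f\bar a\bar A=\bar f\bar A$. Thus in each factor the kernel of
$\bar f\bar a$ on $K^n$ has the dimension of $\bar eK^n$. Choose $y\in A$ so
that $\bar e\bar y$ is injective on each of these kernels. Then $g=fa+ey$ is a
unit and $zg=z'$. So we have:\footnote{Compare \cite{CIK} for algebras over a
field and \cite{CT} for finite rings.}

\begin{quote}
\emph{One can compute whether a module is cyclic, a generator if it is, and a
unit of $A$ which carries one given generator into another.}
\end{quote}

\section{The orbits of a $p$-group.}\label{s2}

Let $\nn$ be an additive subgroup of $A$ which is closed under multiplication
and nilpotent. Suppose that the $p$-group $P=1+\nn$ acts from the right on an
abelian group $Q$ by automorphisms $\phi\mapsto\phi[g]$ that can be computed.

Call $g_1,\dots,g_m$ a composition sequence of the group it generates if each
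$\langle g_{i+1},\dots,g_m\rangle$ has index $p$ in
$\langle g_i,\dots,g_m\rangle$. To find one for $P$, refine
$\nn\supset\nn^2\supset\cdots$ to a chain of additive groups $\nn_i$ with steps
of index $p$. These are ideals of $\nn$, and we take $g_i$ in $1+\nn_i$ but not
in $1+\nn_{i+1}$.

If $Q'\ne0$ is a $P$-stable subgroup of $Q$, the elements $\psi[g_i]-\psi$
$(\psi\in Q')$ generate a proper stable subgroup, and $P$ acts trivially on the
quotient. Repeating this and refining, we get a chain
$Q=Q_0\supset\dots\supset Q_l=0$ of stable subgroups with steps of index $p$.
Fix $\psi_j\in Q_j\setminus Q_{j+1}$. Each element of $Q$ is uniquely a sum
$\sum k_j\psi_j$ with $0\le k_j<p$.

Let $\phi\in Q$. Suppose that we have moved $\phi$ within its orbit so that the
coset $\phi+Q_j$ depends only on the orbit, and that we know a composition
sequence $g_1,\dots,g_m$ of the stabilizer $G$ of this coset. For $j=0$ this is
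so. The formula
\[
\chi(g)=\phi[g]-\phi \pmod{Q_{j+1}}
\]
defines a homomorphism from $G$ to $Q_j/Q_{j+1}=\F_p$. The cosets of $Q_{j+1}$
in $\phi+Q_j$ which meet the orbit are the $\phi+\chi(g)$, and each has
stabilizer $\ker\chi$.

If $\chi=0$ we pass at once to $j+1$. Otherwise let $i$ be the last index with
$\chi(g_i)\ne0$. Apply to $\phi$ the power of $g_i$ which makes the coordinate
$k_j$ zero. The elements $g_sg_i^{-\chi(g_s)/\chi(g_i)}$ $(s<i)$, with the
exponents represented by integers, and $g_s$ $(s>i)$ form a composition
sequence of $\ker\chi$. So again we can pass to $j+1$. After $l$ steps we
obtain:\footnote{This kind of algorithm is well known; see \cite{Lu},
\cite{Sc}.}

\begin{quote}
\emph{For $\phi\in Q$ one can compute $g\in P$ such that $\phi[g]$ depends only
on the $P$-orbit of $\phi$. One can also compute generators and the order of
the stabilizer of $\phi$ in $P$.}
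\end{quote}

\section{Investigation of isometry, reduction to a single form over a
ring.}\label{s3}

Fix an abelian group $T$ and a number $s$. A group with operators is an abelian
group with a list of $s$ endomorphisms. Homomorphisms between such groups are
required to respect the operators. A map $q$ into $T$ is called quadratic if
its polar map $\partial q(x,y)=q(x+y)-q(x)-q(y)$ is biadditive. It is given by
$\partial q$ and by its values on the generators.

A \emph{system} $\Sigma=(V,B,q)$ consists of a group with operators $V$, a
biadditive map $B\colon V\times V\to T$ and a quadratic map $q\colon V\to T$.
An \emph{isometry} from $\Sigma$ to $\Sigma'$ is an isomorphism
$w\colon V\to V'$ with $B'(wx,wy)=B(x,y)$ and $q'(wx)=q(x)$. For tuples of $m$
forms over a field $K$ one takes $T=K^m$, and as operator the multiplication by
a generator of $K$ over $\F_p$.

We first separate the two variables.\footnote{The passage to forms over an
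endomorphism ring is that of \cite{QSS}. It is used algorithmically in
\cite{BW}, \cite{IQ}.} A \emph{pairing} $C=(X,Y,\gamma)$ consists of two groups
with operators and a biadditive map $\gamma\colon X\times Y\to T^3$. A morphism
from $C$ to $C'$ is a pair $a=(a_1,a_2)$ of homomorphisms $a_1\colon X\to X'$,
$a_2\colon Y'\to Y$ such that $\gamma'(a_1x,y)=\gamma(x,a_2y)$. Morphisms are
composed by $ab=(a_1b_1,b_2a_2)$.

Let $A$ be the endomorphism ring of $C$. If $C'$ is isomorphic to $C$, the
$A$-module $\Hom(C,C')$ is free of rank one and its generators are the
isomorphisms. Hence by section~\ref{s1} we can decide whether two pairings are
isomorphic, and find an isomorphism: we look for a generator and test whether
it is invertible.

To a system $\Sigma$ we attach the pairing $C(\Sigma)=(V,V,\beta)$, where
\[
\beta(x,y)=\bigl(B(x,y),\,B(y,x),\,\partial q(x,y)\bigr).
\]
Let $\iota$ interchange the first two coordinates of $T^3$ and let $\tau$ be the
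third coordinate. Then $\beta(y,x)=\iota\beta(x,y)$. The isometries from
$\Sigma$ to $\Sigma'$ are the $w$ for which $(w,w^{-1})$ is an isomorphism of
pairings and $q'w=q$.

From now on let $C$ be a pairing isomorphic to that of some system. Put
$C^\circ=(Y,X,\gamma^\circ)$ with $\gamma^\circ(y,x)=\iota\gamma(x,y)$. Then
$C^\circ\cong C$, so that $D=\Hom(C,C^\circ)$ is a free $A$-module of rank one.
It consists of the pairs $d=(d_1,d_2)$ of homomorphisms from $X$ to $Y$ with
$\gamma(x,d_1x')=\iota\gamma(x',d_2x)$. Put
\[
d^\dagger=(d_2,d_1),\qquad \beta_d(x,x')=\gamma(x,d_1x').
\]
Compute, from $C$ alone, a generator of $D$, and use it to identify $D$ with
$A$. For $a\in A$ the map $d\mapsto(d^\dagger a)^\dagger=(a_2d_1,d_2a_1)$
commutes with right multiplications, so it is the left multiplication by an
element $a^*$. The map $a\mapsto a^*$ is additive and injective and reverses
products. Thus it is an anti-automorphism of $A$, and
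\begin{equation}\label{e1}
c^{\dagger\dagger}=c,\qquad (a^*cb)^\dagger=b^*c^\dagger a
\qquad(a,b,c\in A).
\end{equation}
Moreover $\beta_{a^*db}(x,x')=\beta_d(a_1x,b_1x')$ and
$\beta_{d^\dagger}(x,x')=\iota\beta_d(x',x)$.

Let $Q$ be the additive group of the pairs $\phi=(d,q)$, where
$d=d^\dagger\in D$ and $q\colon X\to T$ is quadratic with
$\partial q=\tau\beta_d$. It can be computed, because the only condition on the
value of $q$ at a generator $x$ of order $\nu$ is the linear equation
$\nu q(x)+\binom\nu2\partial q(x,x)=0$. Define
\[
\phi[a]=(a^*da,\;qa_1),\qquad r(\phi)=d,\qquad
t(c)=\bigl(c+c^\dagger,\;x\mapsto\tau\beta_c(x,x)\bigr).
\]
The maps $\phi\mapsto\phi[a]$, $r\colon Q\to A$ and $t\colon A\to Q$ are
additive. From the two formulas for $\beta$ one reads off
\begin{gather}
\phi[1]=\phi,\quad \phi[ab]=\phi[a][b],\quad
t(c^\dagger)=t(c),\quad t(c)[a]=t(a^*ca),\label{e2}\\
r(\phi)^\dagger=r(\phi),\quad r(\phi[a])=a^*r(\phi)a,\quad
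r(t(c))=c+c^\dagger,\label{e3}\\
\phi[a+b]=\phi[a]+\phi[b]+t(a^*r(\phi)b).\label{e4}
\end{gather}
We call $(A,Q)$, with operations satisfying (\ref{e1})--(\ref{e4}), a
\emph{form ring}.\footnote{This is essentially the notion of \cite{NRS}.} A
form $\phi\in Q$ is \emph{regular} if $r(\phi)$ is a unit. The forms $\phi[g]$,
with $g$ a unit, are \emph{equivalent} to $\phi$, and $U(\phi)$ is the group of
units which fix $\phi$.

Let $k\colon C\to C(\Sigma)$ be an isomorphism. Put $d=(k_2k_1,k_2k_1)$. Since
$\gamma(x,k_2k_1x')=\beta(k_1x,k_1x')$, this is an isomorphism from $C$ to
$C^\circ$, and $\phi=(d,qk_1)$ is a regular form. We say that $\phi$ belongs to
$(\Sigma,k)$. For a unit $g$, the form $\phi[g]$ belongs to $(\Sigma,kg)$. The
first coordinate of $\beta_d$ and the map $qk_1$ make $X$ into a system
$\Sigma_\phi$, which is determined by $\phi$ and is isometric to $\Sigma$.

Let $\phi'=(d',q'k_1')$ belong to $(\Sigma',k')$. As $a$ runs through the units
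of $A$, the pair
$(w,w')=k'ak^{-1}=(k_1'a_1k_1^{-1},\,k_2^{-1}a_2k_2')$ runs through the
isomorphisms from $C(\Sigma)$ to $C(\Sigma')$. The equation $a^*d'a=d$ says that
$a_2k_2'k_1'a_1=k_2k_1$, that is, $w'w=1$. The equation $q'k_1'a_1=qk_1$ says
that $q'w=q$. This proves:

\begin{quote}
\emph{If $\phi$ and $\phi'$ belong to $(\Sigma,k)$ and $(\Sigma',k')$, then
$a\mapsto k_1'a_1k_1^{-1}$ is a bijection from the units $a$ with
$\phi'[a]=\phi$ onto the isometries from $\Sigma$ to $\Sigma'$.}
\end{quote}

Note that $\phi$ is regular however degenerate $B$ and $q$ may be. In the next
three sections $(A,Q)$ is an arbitrary form ring whose operations can be
computed.

\section{The lifting of isometries from the residue class ring.}\label{s4}

We have $J^*=J$. By (\ref{e1}), $c^\dagger=c^*1^\dagger$, so $1^\dagger$ is a
unit and $J^\dagger=J$. Both operations therefore pass to $\bar A$.

Let $\phi$ be a regular form and $h=r(\phi)$. Put
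\[
N=\{\,t(j)+\phi[y] : j,y\in J\,\}.
\]
By (\ref{e4}) this is a subgroup of $Q$. We have $N[a]\subset N$ for $a\in A$,
and $r(N)\subset J$. We shall prove:

\begin{quote}
\emph{If $g$ is a unit with $\phi[g]-\phi\in N$, then there is $u\in U(\phi)$
with $\bar u=\bar g$.}
\end{quote}

The proof is suggested by Wall's description of an isometry $g$ of a classical
space by means of a non-degenerate form on the image of $g-1$.\footnote{See
\cite{Wa}. Transformations similar to the $u$ below serve as reflections over
semiperfect rings in \cite{Fi}.}

Write $g=1+x$. We have $t(hx)=t(x^*h)$, so by (\ref{e4}) the hypothesis reads
\[
\phi[x]+t(x^*h)=t(j)+\phi[y]\qquad(j,y\in J).
\]
Put $a=x-y$. As $\phi[x]=\phi[a]+\phi[y]+t(a^*hy)$, the term $\phi[y]$ cancels.
With $c=x^*h-j+a^*hy$ we get
\[
\phi[a]=-t(c),\qquad \bar a=\bar x,\qquad \bar c=\bar x^*\bar h .
\]
We look for $u$ of the shape $1+ad$ with $d\in A$. By (\ref{e2}) and
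(\ref{e4}),
\begin{equation}\label{e5}
\phi[1+ad]=\phi-t(d^*cd)+t(had)=\phi+t\bigl(d^*(a^*h-cd)\bigr).
\end{equation}

Applying $r$ to the hypothesis gives $\bar g^*\bar h\bar g=\bar h$. Hence
\begin{equation}\label{e6}
\bar c=\bar g^*\bar h-\bar h=-\bar g^*\bar h\,\bar x .
\end{equation}
Choose an idempotent $\epsilon\in A$ with $\bar A\bar\epsilon=\bar A\bar x$.
Then $\bar c\bar\epsilon=\bar c$ by (\ref{e6}). Also
$\bar c\bar A=\bar x^*\bar A=\bar\epsilon^*\bar A$, and in particular
$\bar\epsilon^*\bar c=\bar c$. It follows that
$\epsilon^*A=\epsilon^*c\epsilon A+\epsilon^*J$, and by Nakayama's lemma
$\epsilon^*A=\epsilon^*c\epsilon A$. So there is $d\in\epsilon A$ with
\begin{equation}\label{e7}
\epsilon^*cd=\epsilon^*a^*h .
\end{equation}
Since $d^*=d^*\epsilon^*$, formulas (\ref{e5}) and (\ref{e7}) show that
$u=1+ad$ fixes $\phi$. Modulo $J$, (\ref{e7}) becomes $\bar c\bar d=\bar c$. By
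(\ref{e6}) this gives $\bar x\bar d=\bar x$. Therefore $\bar u=\bar g$, and $u$
is a unit. The assertion is proved.

\medskip
Two examples with symmetric matrices show its limits. Over $\Z/4\Z$ the
interchange of the coordinates preserves $\operatorname{diag}(1,3)$ modulo $2$,
but cannot be lifted. So congruence modulo the radical is not enough. Over
$\Z/8\Z$ the matrices $(1)$ and $(5)$ are congruent modulo $N$, but not
equivalent. So there is no similar assertion for isometries between two
different forms.

\section{Forms over the residue class ring, preparation.}\label{s5}

Let $\Lambda$ be the additive group of the $\bar c\in\bar A$ with $t(c)\in N$.
This makes sense because $t(J)\subset N$. From (\ref{e2}), (\ref{e3}) and the
properties of $N$ we get
\begin{equation}\label{e8}
\{c-c^\dagger: c\in\bar A\}\subset\Lambda\subset
\{c\in\bar A: c+c^\dagger=0\},\qquad
a^*\Lambda a\subset\Lambda\quad(a\in\bar A).
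\end{equation}
Thus $\Lambda$ is a form parameter in the sense of \cite{Ba}. We recall what
the classes modulo $\Lambda$ are. In this section all ring elements lie in
$\bar A$.

The maps $*$ and $\dagger$ induce the same permutation of the simple factors of
$\bar A$, so its cycles have length $1$ or $2$. Call the product of the factors
in a cycle a \emph{component}. By (\ref{e8}), $\Lambda$ is the sum of its
intersections with the components, and we may consider these one at a time.

A component is a ring $M_n(K)$, where $K$ is a finite field or a product
$K_0\times K_0$ of two copies of one. By (\ref{e1}), $*$ induces an
automorphism $\sigma$ of $K$ with $\sigma^2=1$. In the second case it
interchanges the factors. Let $a\tp$ be the transpose of $a$ with $\sigma$
applied to the entries. By the Skolem--Noether theorem $a^*=S^{-1}a\tp S$, where
$S$ is found from linear equations. Then $Sc^\dagger=(Sc)\tp\omega$ for a fixed
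matrix $\omega$, and (\ref{e1}) shows that $\omega$ is a scalar with
$\omega\omega^\sigma=1$. If $\sigma\ne1$ we multiply $S$ by a scalar so that
$\omega=1$. If $\sigma=1$ then $\omega=\pm1$. To $c$ we attach the form
\[
(x,y)=x\tp S(c+c^\dagger)y\qquad\text{on } E=K^n .
\]

If $\sigma\ne1$ or $p\ne2$, there is $\mu\in K$ with $\mu+\mu^\sigma=1$. Then
$c+c^\dagger=0$ implies $c=\mu c-(\mu c)^\dagger$, so the two bounds in
(\ref{e8}) coincide. If $\sigma=1$ and $p=2$, then $S\Lambda$ lies between the
alternating and the symmetric matrices. Suppose that it contains a matrix with
a non-zero diagonal entry. Transforming by matrices with a single non-zero
entry, and using that every element of $K$ is a square, we see that it contains
all diagonal matrices, hence all symmetric ones.

So the class of $c$ modulo $\Lambda$ amounts to the form $(x,y)$, with one
exception. If $p=2$, $\sigma=1$ and $S\Lambda$ consists of the alternating
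matrices, it amounts to the quadratic form $\kappa(x)=x\tp Scx$, whose polar
form is $(x,y)$. In all cases $c\mapsto a^*ca$ is the substitution
$x\mapsto ax$. The forms that occur are symmetric ($p\ne2$), alternating,
Hermitian or quadratic ($p=2$), or they are bilinear forms between two vector
spaces over $K_0$. We call them \emph{classical}. In the last case a subspace
means a $K$-submodule, that is, a pair of subspaces over $K_0$, and a basis
means a pair of bases.

If $(x,y)$ is non-degenerate, every isometry between two subspaces extends to
an isometry of the whole space. This is Witt's theorem.\footnote{See
\cite[Theorem~7.4]{Ta}. For $K_0\times K_0$ it says that an injection $i$ into
a vector space $Z$ and a surjection $\pi$ from $Z$ are determined by $\pi i$,
up to an automorphism of $Z$. To see this, write $Z$ as the direct sum of the
image of $i$, a subspace mapped isomorphically onto a fixed complement of the
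image of $\pi i$, and a subspace of $\ker\pi$.}

Now let $E$ carry any classical form. Let $F$ be a subspace, let
$R=F\cap F^\perp$ be its radical, and let $\Gamma$ be the group of isometries
of $F$ which fix $R$ pointwise. We need two auxiliary results.

\medskip
I) \emph{Every $v\in\Gamma$ extends to an isometry $g$ of $E$ with
$(g-1)E\subset F$.}

\medskip
The matrix $\left(\begin{smallmatrix}Sc&1\\0&0\end{smallmatrix}\right)$ defines
on $E\oplus E$ a non-degenerate classical form of the same kind, which extends
the form on the first summand. Take $F^\perp$ in this larger space. We still
have $F\cap F^\perp=R$. So $v$ and the identity of $F^\perp$ combine to an
isometry of $F+F^\perp$. Extend it to an isometry $g$ of $E\oplus E$. For
$y\in F^\perp$ and any $x$ we have $(gx-x,y)=(gx,gy)-(x,y)=0$. Thus the image of
$g-1$ lies in $F^{\perp\perp}=F$, and consequently $gE=E$.

\medskip
II) \emph{A given basis $\rho$ of $R$ can be extended, by a computation, to a
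basis of $F$ on which the values of the form depend only on the isometry class
of the pair $(F,\rho)$.}

\medskip
Take a complement $W$ of $R$ in $F$. It is non-degenerate. Suppose first that
the form is quadratic and that $\kappa$ does not vanish on $R$. Then $\kappa$
takes every value on $R$. By adding elements of $R$ to the vectors of a
symplectic basis of $W$ we make $\kappa$ zero on each of them, and this gives
the required basis.

In all other cases $W$ is isometric to $F/R$, and it suffices to bring $W$ into
its usual normal form. This means dual bases for $K_0\times K_0$, a symplectic
basis for an alternating form, and an orthonormal basis for a Hermitian form.
For a symmetric form it means the matrix
$\operatorname{diag}(1,\dots,1,\delta)$, with $\delta$ equal to $1$ or a fixed
non-square. For a quadratic form it means a symplectic basis on which $\kappa$
vanishes, except that on the last pair its values may be $1$ and a fixed
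element of absolute trace $1$. Apart from linear algebra these reductions
require only the solution of quadratic equations in one unknown and, for odd
$p$, of equations $\alpha_1\xi_1^2+\alpha_2\xi_2^2=1$. The latter can be solved
in deterministic polynomial time \cite{Wo}. A non-square is found by extracting
successive square roots of $-1$ as long as possible.

\section{Investigation of the equivalence of regular forms.}\label{s6}

By (\ref{e2}) and (\ref{e4}), the operations $\phi\mapsto\phi[a]$ make $Q/t(A)$
into an $A$-module. Let $z$ be the class in it of a regular form, and let
$\Phi$ be the set of all regular forms of class $z$. Since $t(c)[y]\in t(J)$
for $y\in J$, the groups $N$ and $\Lambda$ are the same for all $\phi\in\Phi$.

Let $I$ be the annihilator of $z$. Compute an idempotent $e\in I$ with
$\bar e\bar A=\bar I$, put $f=1-e$, and in each component put $F=\bar eE$. The
stabilizer of $z$ is the group $H$ of units in $1+I$. So two forms of $\Phi$
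can only be carried into each other by elements of $H$.

For $g\in H$ we have $(\bar g-1)E\subset F$. Restriction to the spaces $F$
therefore gives a homomorphism
\begin{equation}\label{e9}
H\longrightarrow\prod\GL(F),
\end{equation}
the product being taken over the components. It is onto, as one sees from the
units of the shape $f+eye$. Its kernel is
\[
P=1+\nn,\qquad \nn=\{y\in I: ye\in J\}.
\]
We have $\nn^2\subset I\cap J\subset\nn$, so section~\ref{s2} applies to $P$.

Let $\phi\in\Phi$ and $h=r(\phi)$. As $\phi[e]\in t(A)$, formula (\ref{e4}) for
$1=e+f$ shows that
\begin{equation}\label{e10}
\phi=\phi[f]+t(c)
\end{equation}
for some $c\in A$. The class of $\bar c$ modulo $\Lambda$ is determined by
$\phi$ and gives a classical form on each $E$. We call its restriction to $F$ a
\emph{residual form} of $\phi$, and we let $R$ and $\Gamma$ have the same meaning
as in section~\ref{s5}. Since $fe=0$, we have $\phi[a]=t(a^*ca)$ for $a\in eA$.
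In particular the residual forms are determined by $\phi[e]$ modulo $N$.

\begin{quote}
\emph{(a) For $g\in H$, the residual forms of $\phi[g]$ arise from those of
$\phi$ by the substitution $x\mapsto\bar gx$.}
\end{quote}

Indeed, $ge=ege+fge$, and $fge=f(g-1)e$ lies in $J$. By (\ref{e4}),
\[
\phi[g][e]\equiv\phi[ege]=t\bigl((ege)^*c\,(ege)\bigr)\pmod N ,
\]
which is the assertion.

The radical $R$ carries a further invariant. Applying $r$ to (\ref{e10}) we find
$c+c^\dagger=h-f^*hf$. Hence
\[
(x,y)=x\tp S\bar hy\qquad(x\in E,\ y\in F).
\]
Let $\lambda_\phi\colon R\to E$ be the injective linear map $y\mapsto S\bar hy$.

\begin{quote}
\emph{(b) For $g\in H$ one has $\lambda_{\phi[g]}=\lambda_\phi\bar g$.}
\end{quote}

By (a), both sides are defined on $\bar g^{-1}R$. For $y$ in this space and
$x\in E$ we have
\[
x\tp\lambda_{\phi[g]}(y)=x\tp\bar g\tp S\bar h\bar gy=(\bar gx,\bar gy)
=(x,\bar gy)=x\tp\lambda_\phi(\bar gy),
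\]
because $\bar gx-x\in F$ and $\bar gy\in R$. This proves (b).

Let $\rho_\phi$ be the basis of $R$ which $\lambda_\phi$ maps to the reduced
echelon basis of $\lambda_\phi(R)$. By (b) we have
$\bar g\rho_{\phi[g]}=\rho_\phi$.

\begin{quote}
\emph{(c) The homomorphism (\ref{e9}) maps $U(\phi)$ onto $\prod\Gamma$.}
\end{quote}

That the image lies in $\prod\Gamma$ follows from (a) and (b). Conversely, take
an element of $\prod\Gamma$ and extend it by I) in every component. The result
lies in $1+\bar e\bar A$, so it is the reduction of a unit $g\in1+eA$, and
$\bar g^*\bar c\bar g-\bar c\in\Lambda$. Since $fg=f$, formula (\ref{e10}) gives
\[
\phi[g]-\phi=t(g^*cg-c)\in N .
\]
By section~\ref{s4} there is $u\in U(\phi)$ with $\bar u=\bar g$. This proves
(c).

\begin{quote}
\emph{(d) Suppose that $\phi,\phi'\in\Phi$ have the same residual forms and that
$\rho_\phi=\rho_{\phi'}$ in every component. If $\phi$ and $\phi'$ are
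equivalent, they lie in the same orbit of $P$.}
\end{quote}

Write $\phi'=\phi[g]$ with $g\in H$. By (a) and (b) the image of $g$ under
(\ref{e9}) lies in $\prod\Gamma$. By (c) it is also the image of some
$u\in U(\phi)$. Then $u^{-1}g\in P$ and $\phi'=\phi[u^{-1}g]$.

\medskip
We now normalize a given regular form $\phi$ in three steps.

First, the submodule of $Q/t(A)$ generated by the class of $\phi$ depends only
on the equivalence class of $\phi$. By section~\ref{s1} we compute from this
submodule a generator $z$, and replace $\phi$ by an equivalent form of class
$z$. From $z$ we compute $\Lambda$, $e$, $P$ and a reference basis of each $F$.
All of these depend only on the equivalence class.

Secondly, by (a) and (b), the isometry class of each pair $(F,\rho_\phi)$, with
its residual form, depends only on the equivalence class. Extend $\rho_\phi$ to
a basis of $F$ by II). Choose $g\in H$ which in every component maps the
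reference basis to this basis, and replace $\phi$ by $\phi[g]$. Now the residual
forms themselves, and the bases $\rho_\phi$, depend only on the equivalence
class.

By (d) the same is then true of the $P$-orbit of $\phi$. As the third step we
apply section~\ref{s2}. We have proved:

\begin{quote}
\emph{For a regular form $\phi$ of a given form ring one can compute a unit $g$
such that $\phi[g]$ depends only on the equivalence class of $\phi$.}
\end{quote}

\section{The isometry problem for systems of forms.}\label{s7}

The preceding sections give the following result, in which $L$ is the length of
the input.

\begin{quote}
\emph{(a) There is an algorithm which decides whether two systems on finite
abelian $p$-groups are isometric, and finds an isometry if they are. It runs
deterministically in time polynomial in $L$ and $p$, or as a Las Vegas algorithm
in expected time polynomial in $L$. For $p=2$ the problem is thus solvable in
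deterministic polynomial time.}

\emph{(b) For systems $\Sigma$ with $pV=0$ there is a Las Vegas algorithm, with
expected time polynomial in $L$, which produces a system isometric to $\Sigma$
and depending only on the isometry class of $\Sigma$.}
\end{quote}

For (a), put $C=C(\Sigma)$. If $C(\Sigma')$ is not isomorphic to $C$, the systems
are not isometric. Otherwise section~\ref{s3} gives two regular forms
$\phi,\phi'$ of one form ring, and section~\ref{s6} gives their representatives
$\phi[g]$ and $\phi'[g']$. The systems are isometric precisely when these are
equal. In that case the unit $g'g^{-1}$ yields an isometry.

For (b) we use the theorem of Qiao and Sun \cite[Corollary~1.2]{QS} that a
canonical form of a tuple of square matrices over a finite field, under
simultaneous similarity, can be found in Las Vegas polynomial time. Let
$(X,Y,\gamma)$ be a pairing with $pX=0$ and $pY=0$. The values of $\gamma$ lie in
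the subgroup of $T^3$ annihilated by $p$, of which we fix a basis. So $\gamma$
is a tuple of linear maps from $X$ to the dual space $Y^\vee$. On
$X\oplus Y^\vee$ consider the following endomorphisms: the projection onto $X$,
these linear maps extended by zero, and each operator of $X$ together with the
transpose of the corresponding operator of $Y$. Two pairings are isomorphic
precisely when their tuples are similar.

From the canonical tuple we therefore read off a pairing $C\cong C(\Sigma)$
which depends only on the isomorphism class of $C(\Sigma)$. The same holds for
the form ring computed from $C$. By section~\ref{s3}, the equivalence class of a
form $\phi$ belonging to $\Sigma$ depends only on the isometry class of
$\Sigma$. If $\phi[g]$ is its representative, $\Sigma_{\phi[g]}$ is the required
system.

\medskip
We add some remarks on particular cases.

1) \underline{Forms over a finite field $K$.} Both (a) and (b) apply to tuples
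of bilinear, sesquilinear, quadratic and linear forms. In (b) one finally
chooses a $K$-basis of the canonical system by a fixed rule. Polynomials
$f_1,\dots,f_m$ of degree at most $2$ under affine substitutions are also
covered: take the quadratic forms $x_0^2f_i(x/x_0)$ together with the linear
form $x_0$. So the isomorphism problem with one secret for quadratic polynomials
over $\F_{2^k}$ is solvable deterministically in time polynomial in $n$, $m$ and
$k$.

2) \underline{Forms over a finite ring.} If the operators include the
multiplications by additive generators of a ring of order a power of $p$, the
isometries are linear over that ring. So (a) applies to forms on any finite
module over it. For $\Z/2^k\Z$ the time is polynomial in $n$, $m$ and $k$. By
adjoining further operators one decides whether two tuples of matrices are
simultaneously conjugate under the full symplectic, orthogonal or unitary group
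over such a ring.

3) \underline{Forms over the $p$-adic integers.} Let $(B_i)$ and $(B_i')$ be
tuples of integral $n\times n$ matrices. Enlarge both by the transposed
matrices, and consider the linear equations $X\tp B_i'=B_iY$ for a pair of
matrices $X,Y$. Let $p^\nu$ be the highest power of $p$ dividing a non-zero
elementary divisor of these equations, with $\nu=0$ if there is none. By
Hadamard's inequality $\nu$ is polynomially bounded.

Suppose that $X_0\tp B_i'X_0\equiv B_i\pmod{p^{\nu+3}}$ with
$X_0\in\GL_n(\Z_p)$. The Smith normal form gives an exact solution
$(X,Y)\equiv(X_0,X_0^{-1})\pmod{p^3}$. Then $Z=YX\equiv1\pmod{p^3}$ and
$X\tp B_i'X=B_iZ$. The same relation for the transposed matrices gives
$B_iZ=Z\tp B_i$. The binomial series for $W=Z^{-1/2}$ converges in
$\GL_n(\Z_p)$, and $B_iW=W\tp B_i$. Hence $(XW)\tp B_i'(XW)=B_i$. So isometry
over $\Z_p$ is the same as isometry modulo $p^{\nu+3}$, and it is decided by
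(a), also for $p=2$.

\section{The isometries of a given system onto itself.}\label{s8}

By section~\ref{s3} the isometry group of a system is a group $U=U(\phi)$. We use
the notation of section~\ref{s6}, with $z$ the class of $\phi$. By assertion (c)
of that section, $U/(U\cap P)$ is isomorphic to $\prod\Gamma$. It remains to
examine $\Gamma$.

Put $R_0=R$, except for a quadratic form, where $R_0$ is to be the subspace of
zeros of $\kappa$ in $R$. Give $F/R$ the induced classical form if $R_0=R$, and
the induced alternating form if $R_0\ne R$. Then $\Gamma$ maps to the isometry
group of the non-degenerate space $F/R$. The kernel consists of the maps
$x\mapsto x+\mu(x+R)$ with $\mu\in\Hom_K(F/R,R_0)$.

This map is onto. Identify $F/R$ with a complement $W$ of $R$ and let $v$ be an
isometry of $F/R$. If $R_0=R$, extend $v$ by the identity on $R$. Otherwise
choose $y\in R$ with $\kappa(y)=1$. The function
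$l(x)=\sqrt{\kappa(vx)+\kappa(x)}$ is linear on $W$, and
$x\mapsto vx+l(x)y$, extended by the identity on $R$, lies in $\Gamma$.

Section~\ref{s2} gives generators and the order of $U\cap P$. The orders of the
finite classical groups are known, so the order of $U$ can be computed.

For the isometry group of $F/R$ one has the familiar generators:\footnote{See
\cite{Ta} for these groups and their orders.} root elements, with parameters
running through an additive basis, diagonal elements, generators for the cyclic
or dihedral group of an anisotropic kernel, and in the orthogonal case a
reflection. To write them down one needs generating sets for the multiplicative
groups of the field and of its quadratic extension. By Shoup \cite{Sh}, a subset
of $\F_{p^k}$ containing a primitive element can be found deterministically in
time polynomial in $p$ and $k$. Thus we obtain generators of $\prod\Gamma$.

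For each of these choose a preimage $g\in H$. By (c) of section~\ref{s6} we have
$g\in UP$, so $\phi[g]$ lies in the $P$-orbit of $\phi$. Section~\ref{s2} then
yields $g'\in P$ with $gg'\in U$. These elements and the generators of $U\cap P$
generate $U$. The result is:

\begin{quote}
\emph{The isometry group $U$ of a system has normal subgroups
$U\supset U'\supset U''$ such that
\begin{itemize}
\item $U/U'$ is the direct product of the isometry groups of the spaces $F/R$,
which are full general linear, unitary, symplectic or orthogonal groups over
finite fields;
\item $U'/U''$ is the direct sum of the groups $\Hom_K(F/R,R_0)$;
\item $U''=U\cap P$ is a $p$-group.
\end{itemize}
Generators and the order of $U$ can be found deterministically in time
polynomial in $L$ and $p$.}
\end{quote}

For Hermitian maps over fields of odd characteristic the corresponding results
are those of Brooksbank and Wilson \cite{BW}.

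\section*{Summary}

We have shown that the isometry of systems of bilinear and quadratic forms on a
finite abelian $p$-group can be tested in polynomial time, the prime $2$
included. The algorithm is deterministic for small $p$ and of Las Vegas type in
general.

A system is replaced by one regular form $\phi$ over a finite ring $A$. The form
is normalized first modulo $t(A)$, which is a linear problem. Next its residual
forms are normalized, which is a problem about single classical forms. Every
isometry of the residual forms that fixes their radicals comes from an isometry
of $\phi$. Therefore only the action of a $p$-group remains, and this is dealt
with along a composition series. The same steps give the isometry group and,
for elementary abelian groups, a canonical form.

\end{document}
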